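\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{propo}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{hyp}{Hypothesis}
\newtheorem{rem}[theo]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\ep}{\varepsilon}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Linear functions of unitarily invariant matrices]{Fluctuations of linear functions of unitarily invariant matrices: exact conditions and sharp rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

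\begin{document}

\begin{abstract}
Let $(A_k)$ be $N\times N$ random matrices whose joint law is invariant under unitary conjugation, and let $(M_\ell)$ be deterministic matrices. Benaych-Georges, C\'ebron and Rochet proved a central limit theorem for the variables $\Tr(A_kM_\ell)$ under moment assumptions of all orders. We assume only the invariance. Once the scalar parts of the matrices are removed, the underlying Haar matrix can be replaced by a Ginibre matrix in any real linear combination of these variables, at a cost of $O(N^{-1/2})$ in total variation. This bound is uniform over all matrices and its order is optimal. We deduce a necessary and sufficient condition for the central limit theorem, and we describe the limits that occur when it fails. We also prove sharp bounds on the distance to the Gaussian law, including when the number of entries grows with $N$.
\end{abstract}

\maketitle

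\section{Introduction}

We study the joint law, in large dimension, of the variables
\begin{equation}\label{defX}
X_{k\ell}=\Tr(A_kM_\ell)-\frac1N\Tr A_k\,\Tr M_\ell ,\qquad k\in K,\ \ell\in L,
\end{equation}
where $(A_k)_{k\in K}$ is a unitarily invariant family of $N\times N$ random matrices and the $M_\ell$ are deterministic. No matrix is assumed Hermitian. Rescaled entries of the $A_k$ are the basic example.

The main theorem of Benaych-Georges, C\'ebron and Rochet \cite[Theorems 2.1 and 2.3]{BCR} says that $X=(X_{k\ell})$ is asymptotically Gaussian and asymptotically independent of the traces of the $A_k$. Besides the convergence of the covariances, it requires that
\begin{equation}\label{momhyp}
\frac1N\Tr(A_kA_k^*)^p\ \text{ be bounded in } L^q\ \text{ for all } p,q\ge1 .
\end{equation}
Some condition is needed, since matrices of rank one produce exponential variables. We ask which condition is the right one, what happens without it, and how fast the convergence is.

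Our main result, Theorem \ref{Tmain}, holds in the Gaussian and non-Gaussian regimes alike. Every real linear combination of the $X_{k\ell}$ is within $C/\sqrt N$, in total variation, of an explicit quadratic form in Gaussian variables. The constant is absolute and the exponent cannot be improved. It follows that \eqref{momhyp} can be replaced by the operator norm condition
\[
\Big\|A_k-\frac{\Tr A_k}{N}I\Big\|\ \Big\|M_\ell-\frac{\Tr M_\ell}{N}I\Big\|=o(N)\quad\text{in probability},
\]
and that this condition is necessary (Theorem \ref{Tiff}). In general the limit is the sum of a conditionally Gaussian vector and an element of a second Wiener chaos (Theorem \ref{Tall}). In the Gaussian regime we give upper and lower bounds on the total variation distance (Theorem \ref{Trate}). We also show that $k=o(N^{1/3})$ is the exact range in which a $k\times k$ corner of a typical bounded Hermitian matrix is close to a GUE matrix in quadratic Wasserstein distance (Corollary \ref{Ccorner}). We do not revisit the application to elliptic matrices given in \cite{BCR}.

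Earlier sufficient conditions for a Gaussian limit are due to Rains \cite{Rains} and, through second order freeness, to Mingo, \'Sniady and Speicher \cite{MSS}. For a fixed corner of a single Hermitian matrix, the possible limits, Gaussian or not, were found by Olshanski and Vershik \cite{OV}. Theorem \ref{Tall} extends that description to noncommuting families and to test matrices of any rank.

The closest quantitative work is that of E.~and M.~Meckes \cite{MM}, on one Hermitian matrix. Their general bound needs stable ranks that grow like a power of $N$, and it covers corners of size $o(N^{1/4})$. A comparison is made in Remarks \ref{RMM} and \ref{RMM2}. Recently Guo \cite{Guo} proved an orthogonal analogue of the theorem of \cite{BCR} by comparing each fixed moment with that of a Gaussian quadratic form. There the conjugated matrix has bounded operator norm, and no distance between laws is estimated. Lemma \ref{Lmom} below is a comparison of the same kind without the norm bound. Finally, a $p\times q$ block of a Haar orthogonal matrix is close to a Gaussian block in total variation when $pq=o(N)$ \cite{JM}. Results of that type do not apply here, since our statistics may involve all $N^2$ entries.

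The proofs use Weingarten calculus \cite{CS}, as in \cite{BCR}, and integration by parts on the group, which also underlies \cite{Meckes,CM,Ledoux}. Working with a differential equation for the characteristic function is an idea of Tikhomirov \cite{Tik}. The main point here is that this equation can be controlled up to frequencies of order $\sqrt N$, whatever the matrices. Theorem \ref{Trate} is modelled on the optimal fourth moment theorem of Nourdin and Peccati \cite{NP} for Wiener chaos, and we borrow their iteration of Stein's equation.

Section \ref{Sres} contains the statements and Section \ref{Sproofs} the proofs. An elementary inequality on tensors is recalled in the appendix.

\medskip
\noindent{\bf Notation.} The letters $C,c$ denote positive absolute constants that may change from line to line. We write $\|\cdot\|$ for the operator norm, $\|\cdot\|_p$ for the Schatten norms and $\|\cdot\|_{L^p}$ for norms of functions. The total variation, Kolmogorov and quadratic Wasserstein distances are $\dtv$, $d_{\mathrm K}$ and $\mathcal W_2$. The variable $Z$ is standard normal and $\xi_1,\xi_2,\dots$ are exponential with mean $1$, all independent. Throughout, $N\ge2$.

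\section{Main results}\label{Sres}

\subsection{General result}
Equip $M_N(\C)$ with the inner product $\langle B,B'\rangle=\Tr B^*B'$. Let $M\otimes A$ denote the operator $B\mapsto MBA$ on this space. We call an operator \emph{reduced} if it is a sum of operators $M\otimes A$ with $\Tr M=\Tr A=0$. Equivalently, it is Hilbert--Schmidt orthogonal to
\[
\cD=\{B_1\otimes I+I\otimes B_2:\ B_1,B_2\in M_N(\C)\}.
\]
Let $\Pi$ be the orthogonal projection onto $\cD$, and put $S^\circ=S-\Pi S$.

Let $U$ be a Haar unitary matrix. Let $G$ be an $N\times N$ Ginibre matrix, with independent standard complex Gaussian entries, $\E|G_{ij}|^2=1$. For an operator $S$ on $M_N(\C)$, set
\[
q_S=N\langle U,SU\rangle,\qquad g_S=\langle G,SG\rangle .
\]
Thus $q_{M\otimes A}=N\Tr(UAU^*M)$. If $T$ is self-adjoint with eigenvalues $\lambda_j$, then $g_T$ has the law of $\sum_j\lambda_j\xi_j$.

\begin{theo}\label{Tmain}
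For every reduced self-adjoint operator $T$,
\[
\dtv(q_T,g_T)\le\frac{C}{\sqrt N}\qquad\text{and}\qquad
\big|\E e^{iq_T}-\E e^{ig_T}\big|\le\frac{C\|T\|_2}{N}.
\]
The first bound is optimal: if $T=a\otimes a$ with $a=E_{11}-I/N$, then $\dtv(q_T,g_T)\ge c/\sqrt N$ for large $N$.
\end{theo}

We return to \eqref{defX}. Since only finite-dimensional marginals are considered, we take $K$ and $L$ finite.

\begin{hyp}\label{H1}
For each unitary matrix $V$, the families $A=(A_k)_{k\in K}$ and $(VA_kV^*)_{k\in K}$ have the same law.
\end{hyp}

Set
\[
a_k=\frac1{\sqrt N}\Big(A_k-\frac{\Tr A_k}NI\Big),\qquad m_\ell=\frac1{\sqrt N}\Big(M_\ell-\frac{\Tr M_\ell}NI\Big),
\]
so that $X_{k\ell}=N\Tr(a_km_\ell)$. From now on, $Y_N$ is any measurable function of $A$, with values in a fixed Euclidean space, that is unchanged by simultaneous conjugation. Its coordinates may be traces, eigenvalues or singular values of polynomials in the $A_k$, centered and scaled in any way.

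For $z\in\C^{K\times L}$, let $T_z$ be the self-adjoint part of $\sum z_{k\ell}\,m_\ell\otimes a_k$. It is reduced. Take $U$ and $G$ independent of $A$. Under Hypothesis \ref{H1}, the pair $(Y_N,\re\sum z_{k\ell}X_{k\ell})$ has the law of $(Y_N,q_{T_z})$. Applying Theorem \ref{Tmain} conditionally on $A$ gives the following.

\begin{cor}\label{Crep}
Under Hypothesis \ref{H1}, for every $z\in\C^{K\times L}$,
\[
\dtv\Big(\big(Y_N,\ \re\textstyle\sum z_{k\ell}X_{k\ell}\big),\ \big(Y_N,\ \re\sum z_{k\ell}\Tr(Ga_kG^*m_\ell)\big)\Big)\le CN^{-1/2}.
\]
\end{cor}

\begin{rem}
No such total variation bound holds for the whole vector $X$. Take $S_{ij}=(E_{ij}\otimes E_{11})^\circ$ for $i,j\le2$. The matrix $(q_{S_{ij}}+\delta_{ij})=(N\overline U_{i1}U_{j1})$ is always singular. The determinant of $(g_{S_{ij}}+\delta_{ij})$ is a polynomial equal to $1$ at $G=0$, so it is almost surely nonzero.
\end{rem}

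\subsection{Necessary and sufficient conditions for Gaussian fluctuations}
A complex vector is called Gaussian if its real and imaginary parts are jointly Gaussian, possibly degenerate.

\begin{theo}\label{Tiff}
Assume Hypothesis \ref{H1}, and let $\cG=(\cG_{k\ell})$ be a centered complex Gaussian vector. Then $X\to\cG$ in law if and only if, for all indices, the following convergences hold in probability:
\begin{itemize}
\item[(i)] $\Tr(a_ka_{k'})\Tr(m_\ell m_{\ell'})\to\E[\cG_{k\ell}\cG_{k'\ell'}]$ and $\Tr(a_ka_{k'}^*)\Tr(m_\ell m_{\ell'}^*)\to\E[\cG_{k\ell}\overline{\cG_{k'\ell'}}]$;
\item[(ii)] $\|a_k\|\,\|m_\ell\|\to0$.
\end{itemize}
In that case, if $Y_N\to Y$ in law, then $(Y_N,X)\to(Y,\cG)$ in law, with $Y$ and $\cG$ independent.
\end{theo}

In the setting of \cite{BCR}, the test matrices satisfy
\begin{equation}\label{covM}
\Tr(m_\ell m_{\ell'})\to\eta_{\ell\ell'},\qquad \Tr(m_\ell m_{\ell'}^*)\to\beta_{\ell\ell'} .
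\end{equation}
Taking the centered traces for $Y_N$, we obtain the sharp form of their theorem.

\begin{cor}\label{CBCR}
Assume Hypothesis \ref{H1} and \eqref{covM}. Suppose that $\Tr(a_ka_{k'})$ and $\Tr(a_ka_{k'}^*)$ converge in probability to constants $\tau(k,k')$ and $\tau(k,\overline{k'})$. Then $X$ has a centered Gaussian limit $\cG$ if and only if {\rm(ii)} holds, and in that case
\[
\E[\cG_{k\ell}\cG_{k'\ell'}]=\eta_{\ell\ell'}\tau(k,k'),\qquad \E[\cG_{k\ell}\overline{\cG_{k'\ell'}}]=\beta_{\ell\ell'}\tau(k,\overline{k'}).
\]
Suppose that {\rm(ii)} holds, that $N^{-1}\Tr M_\ell\to\alpha_\ell$, and that $(\Tr A_k-t_k)_k\to(\mathcal T_k)_k$ in law for some deterministic $t_k=t_k(N)$. Then
\[
\big(\Tr(A_kM_\ell)-t_kN^{-1}\Tr M_\ell\big)_{k,\ell}\longrightarrow(\cG_{k\ell}+\alpha_\ell\mathcal T_k)_{k,\ell}
\]
in law, with $\cG$ independent of $\mathcal T$.
\end{cor}

\begin{rem}
The single case $p=2$, $q=1$ of \eqref{momhyp} gives $\E\|a_k\|^4=O(1/N)$, hence (ii). If $\|M_\ell\|=o(\sqrt N)$, then (ii) is automatic in Corollary \ref{CBCR}. For matrix entries, (ii) says that $\|a_k\|\to0$ in probability.
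\end{rem}

\subsection{Non-Gaussian fluctuations}
We view $N\times N$ matrices as compact operators on $\ell^2$ by padding them with zeros. Convergence of operators refers to the operator norm.

\begin{hyp}\label{H2}
The convergences \eqref{covM} hold. There are unitary matrices $V$, depending measurably on $A$, and $V'$, deterministic, such that $V'm_\ell V'^*\to\mathsf m_\ell$ and, jointly in law,
\[
\big(Y_N,\ Va_kV^*,\ \Tr(a_ka_{k'}),\ \Tr(a_ka_{k'}^*)\big)_{k,k'}\longrightarrow
\Omega=\big(Y,\ \mathsf a_k,\ \tau(k,k'),\ \tau(k,\overline{k'})\big)_{k,k'} .
\]
All components of $\Omega$ may be random.
\end{hyp}

By Fatou's lemma, $\mathsf a_k$ and $\mathsf m_\ell$ are Hilbert--Schmidt. Let $G_n$ be the $n\times n$ corner of an infinite Ginibre matrix independent of $\Omega$, and define
\[
\mathcal C_{k\ell}=\lim_{n\to\infty}\Big(\Tr(G_n\mathsf a_kG_n^*\mathsf m_\ell)-\E\big[\Tr(G_n\mathsf a_kG_n^*\mathsf m_\ell)\,\big|\,\Omega\big]\Big).
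\]
Given $\Omega$, the limit exists in $L^2$, because the variance of $g_S$ is $\|S\|_2^2$.

\begin{theo}\label{Tall}
Assume Hypothesis \ref{H1}.
\begin{itemize}
\item[(a)] If the $\|m_\ell\|_2$ are bounded, and the $\|a_k\|_2$ and $Y_N$ are tight, then every subsequence has a further subsequence along which Hypothesis \ref{H2} holds.
\item[(b)] Under Hypothesis \ref{H2}, $(Y_N,X)\to(Y,\cG+\mathcal C)$ in law. Given $\Omega$, the vector $\cG$ is centered Gaussian and independent of $\mathcal C$, with
\begin{align*}
\E[\cG_{k\ell}\cG_{k'\ell'}\mid\Omega]&=\eta_{\ell\ell'}\tau(k,k')-\Tr(\mathsf m_\ell\mathsf m_{\ell'})\Tr(\mathsf a_k\mathsf a_{k'}),\\
\E[\cG_{k\ell}\overline{\cG_{k'\ell'}}\mid\Omega]&=\beta_{\ell\ell'}\tau(k,\overline{k'})-\Tr(\mathsf m_\ell\mathsf m_{\ell'}^*)\Tr(\mathsf a_k\mathsf a_{k'}^*).
\end{align*}
\end{itemize}
\end{theo}

\subsection{Rate in the central limit theorem}
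For $T$ reduced and self-adjoint with $\|T\|_2=1$, put
\[
\kappa(T)=|\Tr T^3|+\Tr T^4,\qquad \delta(T)=\|\Pi(T^2)\|_2^2 .
\]
We shall see that $N^{-2}\le\delta(T)\le\min(3/N,\Tr T^4)$.

\begin{theo}\label{Trate}
For every such $T$,
\[
c\,\kappa(T)-C\,\delta(T)\ \le\ \dtv(q_T,Z)\ \le\ C\,\kappa(T).
\]
\end{theo}

So $\kappa(T)$ is the exact order of the distance whenever it exceeds a large multiple of $\delta(T)$, and in particular whenever it exceeds a large multiple of $1/N$. When $\kappa(T)$ and $\delta(T)$ are comparable, we obtain only the upper bound.

If $a$ and $m$ are Hermitian and traceless with $\|a\|_2=\|m\|_2=1$, then
\[
\kappa(m\otimes a)=|\Tr a^3\Tr m^3|+\Tr a^4\Tr m^4,\qquad \delta(m\otimes a)\le\frac{\Tr a^4+\Tr m^4}N .
\]
Call a sequence of such matrices $a$ \emph{skewed} if $\|a\|$ and $|\Tr a^3|$ are both of order $N^{-1/2}$. This is the case for the normalized traceless part of a bounded Hermitian matrix whose limiting spectral law has a nonzero third central moment. For skewed $a$, the distance is of exact order $N^{-1/2}$ for a diagonal entry, and of exact order $N^{-1}$ if $m$ is skewed too.

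\begin{rem}\label{RMM}
Theorem 2 of the arXiv version of \cite{MM} states the bound $16\sqrt N\|a\|^2\|m\|^2$. We have
\[
\kappa(m\otimes a)\le2\|a\|\|m\|\le2\sqrt N\|a\|^2\|m\|.
\]
So our bound is at least as strong, up to a constant, when $\|m\|$ is of order one, as it is for entries. It also tends to zero throughout the Gaussian regime. For small $\|m\|$, the power of $\|m\|$ stated in \cite{MM} is too large: for two skewed matrices it would give $N^{-3/2}$, contradicting our lower bound. The order $1/N$ is already visible in the exact formula
\[
\E q_{m\otimes a}^3=\frac{2N^4}{(N^2-1)(N^2-4)}\Tr a^3\Tr m^3 .
\]
\end{rem}

\subsection{A growing number of entries}

\begin{theo}\label{Tdim}
Let $T_1,\dots,T_d$ be reduced and self-adjoint, with $\Tr T_iT_j=\delta_{ij}$. Let $Z_d$ be a standard Gaussian vector in $\R^d$. Then
\[
\mathcal W_2\big((q_{T_1},\dots,q_{T_d}),Z_d\big)\le C\,\|T_1^2+\dots+T_d^2\|_2 .
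\]
\end{theo}

\begin{cor}\label{Ccorner}
Let $a$ be Hermitian and traceless with $\|a\|_2=1$, and let $k<N$. Let $B$ be the upper left $k\times k$ corner of $NUaU^*$, and let $H$ be a $k\times k$ GUE matrix with entries of variance $1$. Then
\[
\mathcal W_2(B,H)\le Ck^{3/2}(\Tr a^4)^{1/2}.
\]
If $N\ge16$ and $k\Tr a^4\le1$, then also $\mathcal W_2(B,H)\ge ck^{3/2}|\Tr a^3|$. In particular, for skewed $a$ and $k=o(N)$, the distance is of exact order $\sqrt{k^3/N}$.
\end{cor}

\begin{rem}\label{RMM2}
For such $a$, the bound of \cite{MM} is of order $k^2/\sqrt N$, in the weaker distance $\mathcal W_1$. For $T_i=m_i\otimes a$, Theorem \ref{Tdim} gives at most $C\|a\|_4^2\sum_i\|m_i\|_4^2$, which also contains their separate estimate for rank one matrices. The threshold $k^3=o(N)$ is the one known for the passage from Wishart to Gaussian matrices \cite{BDER}.
\end{rem}

\subsection{Orthogonally invariant matrices}
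The criterion of Theorem \ref{Tiff} has a real counterpart, which removes the operator norm bound used in \cite{Guo}. We prove no rate in this case.

\begin{propo}\label{Porth}
Suppose that all matrices are real and that the law of $A$ is invariant under orthogonal conjugation. Put $T_{k\ell}=\frac12(m_\ell\otimes a_k+m_\ell^t\otimes a_k^t)$. Then $X$ converges in law to a given centered real Gaussian vector $\cG$ if and only if, in probability,
\[
2\Tr(T_{k\ell}T_{k'\ell'})\to\E[\cG_{k\ell}\cG_{k'\ell'}]\qquad\text{and}\qquad\|T_{k\ell}\|\to0 .
\]
The independence statement of Theorem \ref{Tiff} then holds as well.
\end{propo}

\section{Proofs}\label{Sproofs}

Unless stated otherwise, we assume that $N$ exceeds a large absolute constant. For bounded $N$, the estimates follow by adjusting $C$, since $|q_T|\le N^2\|T\|$.

\subsection{Preliminary results}
Write $(SB)_{ab}=\sum_{c,d}S_{ab,cd}B_{cd}$. The partial traces of an operator are defined linearly by $(M\otimes A)^{(1)}=(\Tr A)M$ and $(M\otimes A)^{(2)}=(\Tr M)A$. They preserve positivity and do not increase $\|\cdot\|_1$. We have
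\[
\Pi S=\frac1NS^{(1)}\otimes I+\frac1NI\otimes S^{(2)}-\frac{\Tr S}{N^2}I\otimes I .
\]
So $S$ is reduced exactly when $\sum_aS_{ab,ad}=0$ and $\sum_bS_{ab,cb}=0$. Each $D\in\cD$ can be written $B_1\otimes I+I\otimes B_2$ with $\Tr B_2=0$, and then $\|D\|_2^2=N(\|B_1\|_2^2+\|B_2\|_2^2)$. Hence, for $D,D'\in\cD$,
\begin{equation}\label{Dfacts}
\|\Pi S\|\le\frac3N\|S\|_1,\qquad \|D\|\le\sqrt{\frac2N}\,\|D\|_2,\qquad \|(D'D)^\circ\|_2\le\frac2N\|D\|_2\|D'\|_2 .
\end{equation}
The last bound holds because $D'D$ equals $B_1'\otimes B_2+B_1\otimes B_2'$ modulo $\cD$.

Let $T$ be reduced and self-adjoint with $\|T\|_2=1$. Projecting $T^2$ on subspaces of $\cD$, and using $\delta(T)=\Tr(T^2\,\Pi(T^2))$ with \eqref{Dfacts}, we get for $i=1,2$
\begin{equation}\label{deltafacts}
N^{-2}\le N^{-1}\|(T^2)^{(i)}\|_2^2\le\delta(T)\le\min(3/N,\Tr T^4).
\end{equation}

The Weingarten formula \cite{CS} states that, for $n\le N$,
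\[
N^n\,\E\prod_{s=1}^nU_{i_sj_s}\overline U_{i'_sj'_s}=\sum_{\sigma,\pi\in\mathfrak S_n}w_n(\sigma^{-1}\pi)\prod_{s=1}^n\delta_{i_si'_{\sigma(s)}}\delta_{j_sj'_{\pi(s)}} .
\]
In the group algebra, $w_n=\prod_{s\le n}(1+J_s/N)^{-1}$, where $J_s=\sum_{r<s}(r\ s)$; see \cite{MN}. Suppose $n^2\le N$. The term of degree $j$ in $1/N$ has $\ell^1$ norm at most $(\binom n2/N)^j$. Therefore
\begin{equation}\label{Wg}
\|w_n\|_{\ell^1}\le2,\qquad \Big\|w_n-\mathrm{id}+\frac1N\sum_{r<s}(r\ s)\Big\|_{\ell^1}\le\frac{n^4}{2N^2}.
\end{equation}

\begin{lem}\label{Lmom}
Let $T$ be reduced and self-adjoint with $\|T\|_2=1$, and let $n^2\le N$. Then $|\E q_T^n|$ and $|\E g_T^n|$ are at most $2\,n!$, and
\[
|\E q_T^n-\E g_T^n|\le n!\,n^4\,\delta(T).
\]
\end{lem}

\begin{proof}
Let $[T]_{\sigma,\pi}$ be the contraction of $n$ copies of $T$ in which row indices are matched by $\sigma$ and column indices by $\pi$. The Weingarten and Wick formulas give
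\[
\E q_T^n=\sum_{\sigma,\pi}w_n(\sigma^{-1}\pi)[T]_{\sigma,\pi},\qquad \E g_T^n=\sum_\sigma[T]_{\sigma,\sigma}.
\]
A fixed point of $\sigma$ or $\pi$ produces a partial trace of $T$, and the contraction vanishes. Otherwise $|[T]_{\sigma,\pi}|\le1$ by Lemma \ref{Ltensor}. This proves the first claim.

Suppose that $\sigma^{-1}\pi$ is a transposition and that there is no fixed point. One of the two permutations is then obtained from the other by joining two cycles, of lengths $p,p'\ge2$. So $[T]_{\sigma,\pi}$ equals $\Tr\big((T^p)^{(i)}(T^{p'})^{(i)}\big)$, for $i=1$ or $2$, times traces of powers of $T$ of modulus at most $1$.

Since $T^2\pm T^p\ge0$, the product of $(T^2+T^p)^{(i)}$ and $(T^2-T^p)^{(i)}$ has nonnegative trace. This means $\|(T^p)^{(i)}\|_2\le\|(T^2)^{(i)}\|_2$. Hence $|[T]_{\sigma,\pi}|\le N\delta(T)$ by \eqref{deltafacts}. By \eqref{Wg}, the difference of the moments is at most $n!\big(\binom n2\delta(T)+n^4/(2N^2)\big)$, and $N^{-2}\le\delta(T)$.
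\end{proof}

The difference between the Haar and Gaussian integration by parts formulas is carried by the symmetric bilinear expression
\[
r_{S,R}=N\Tr(h_Sh_R),\qquad\text{where } h_S=U^*\cdot(SU)\in M_N(\C).
\]
Put $|S|_*=\|S\|_2$ if $S$ is reduced, and $|S|_*=\|S\|_1$ otherwise.

\begin{lem}\label{Lr}
Let $S,R$ be operators on $M_N(\C)$.
\begin{itemize}
\item[(a)] For $D\in\cD$, we have $q_D=\Tr D$ and $r_{D,R}=q_{DR}$.
\item[(b)] We have $q_S-\Tr S=q_{S^\circ}$ and $\|q_{S^\circ}\|_{L^6}\le C\|S\|_2$.
\item[(c)] If $S$ and $R$ are reduced, then $\|r_{S,R}\|_{L^4}\le C\|S\|_2\|R\|_2/N$.
\item[(d)] In general, $\E|r_{S,R}|\le C|S|_*|R|_*/N$.
\end{itemize}
\end{lem}

\begin{proof}
Part (a) follows from $h_{B\otimes I}=U^*BU$ and $h_{I\otimes B}=B$. It gives the identity in (b). The bound in (b) is proved like the first claim of Lemma \ref{Lmom}, with three copies of $S^\circ$ and three of its adjoint.

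For (c), write
\[
r_{S,R}=N\sum S_{ab,cd}\,R_{a'b',c'd'}\ \overline U_{ab'}\overline U_{a'b}U_{cd}U_{c'd'} .
\]
By the Weingarten formula with $n=8$, the moment $\E|r_{S,R}|^4$ is $N^{-4}$ times a combination of contractions of eight tensors, taken among $S$, $R$ and their conjugates. The total weight of the coefficients is at most $2\cdot8!$. A row index of $U$ is always matched with a row index of $\overline U$, and likewise for columns. So two indices of the same tensor can be matched only in a partial trace, which vanishes. Lemma \ref{Ltensor} bounds every other contraction by $\|S\|_2^4\|R\|_2^4$.

For (d), part (a) gives $r_{S,R}=r_{S^\circ,R^\circ}+q_{(\Pi S)R^\circ}+q_{(\Pi R)S}$. By \eqref{Dfacts}, the operators $(\Pi S)R^\circ$ and $(\Pi R)S$ have Hilbert--Schmidt norm at most $3|S|_*|R|_*/N$. The first is traceless. The trace of the second vanishes if $S$ is reduced, and otherwise has modulus at most $\|\Pi R\|\|S\|_1$. Now apply (b) and (c).
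\end{proof}

Let $(H_\alpha)$ be an orthonormal basis of the Hermitian matrices. Define
\[
\partial_\alpha F(U)=\frac{d}{ds}F(Ue^{isH_\alpha})\Big|_{s=0},\qquad
\cL=\frac1{2N}\sum_\alpha\partial_\alpha^2,\qquad
\Gamma(F,F')=\frac1{2N}\sum_\alpha\partial_\alpha F\,\partial_\alpha F',
\]
and the derivation $\nabla_S=-i\sum_\alpha\Tr(H_\alpha h_S)\,\partial_\alpha$. By invariance of the Haar measure, $\E\,\partial_\alpha F=0$ for Lipschitz $F$. In particular $\cL$ is symmetric and $\E[F'\cL F]=-\E\,\Gamma(F,F')$.

\begin{lem}\label{Libp}
For all operators $S,R$ and every Lipschitz function $F$ of $U$,
\[
\E[(q_S-\Tr S)F]=\E[\nabla_SF],\qquad \nabla_Sq_R=q_{RS}-r_{S,R},\qquad \cL q_S=-(q_S-\Tr S).
\]
If $S$ and $R$ are self-adjoint, then $\Gamma(q_S,q_R)=\re(q_{SR}-r_{S,R})$.
\end{lem}

\begin{proof}
We have $\sum_\alpha H_\alpha^2=NI$, and $(UH_\alpha)$ is an orthonormal basis of $M_N(\C)$. Since $\Tr(H_\alpha h_S)=\langle UH_\alpha,SU\rangle$, we get
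\[
\sum_\alpha\partial_\alpha\Tr(H_\alpha h_S)=\sum_\alpha\big(-i\langle UH_\alpha^2,SU\rangle+i\langle UH_\alpha,S(UH_\alpha)\rangle\big)=-i(q_S-\Tr S).
\]
Integration by parts gives the first identity. The same two facts give $\sum_\alpha\partial_\alpha^2q_S=-2N(q_S-\Tr S)$. The other identities follow from
\[
\partial_\alpha q_R=iN\Tr\big(H_\alpha((h_{R^*})^*-h_R)\big),\qquad N\Tr\big((h_{R^*})^*h_S\big)=q_{RS},
\]
together with $\sum_\alpha\Tr(H_\alpha B)\Tr(H_\alpha B')=\Tr BB'$.
\end{proof}

Finally, let $T\neq0$ be traceless and self-adjoint. As a sum of independent multiples of exponential variables, $g_T$ has a log-concave density $p_T$, with mean $0$ and standard deviation $\|T\|_2$. Such a density is bounded by $1/\|T\|_2$ \cite[Lemma 5.5]{LV}. It is unimodal, so it has a mode within $\sqrt3$ standard deviations of the mean. For $|x|\ge4\|T\|_2$ it is therefore at least $p_T(x)$ between $x/2$ and $x$. Consequently
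\begin{equation}\label{dens}
p_T(x)\le\frac{4}{\max(\|T\|_2,|x|)} .
\end{equation}

\subsection{Proof of Theorem \ref{Tmain}}
Normalize $\|T\|_2=1$ and put $W=q_T$. Let $\mu,\nu$ be the laws of $W$ and $g_T$, let $\phi,\psi$ be their characteristic functions, and put $\Delta=\phi-\psi$. For $t\ge0$, set
\[
Q=(1-itT)^{-1},\qquad b(t)=\|TQ\|_2=\Big(\sum_j\frac{\lambda_j^2}{1+t^2\lambda_j^2}\Big)^{1/2},\qquad \rho(t)=i\Tr(TQ).
\]
The function $b$ is nonincreasing, $tb(t)$ is nondecreasing, and $(1+t^2)^{-1/2}\le b\le1$. Since $\psi=\det Q$,
\begin{equation}\label{rho}
\psi'=\rho\psi,\qquad \rho(0)=0,\qquad \re\rho=-tb^2,\qquad|\rho'|\le b^2 .
\end{equation}
We also have
\begin{equation}\label{psib}
t^2b\,|\psi|\le2 .
\end{equation}
Indeed, let $x_j=t^2\lambda_j^2$, with $x_1$ the largest, and let $y=t^2b^2=\sum x_j/(1+x_j)$. Then $t^2=\sum x_j\le(1+x_1)y$, while $|\psi|^2=\prod(1+x_j)^{-1}\le(1+x_1)^{-1}e^{1-y}$. So $t^2y|\psi|^2\le y^2e^{1-y}\le4$.

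\medskip
\noindent{\bf Step 1: a differential inequality.}
Fix $0\le t\le\sqrt N/8$. Define a linear form and a linear map on $(\cD,\|\cdot\|_2)$ by
\[
\Psi(D)=\E[q_{DT}\,e^{itW}],\qquad \Lambda D=-it\,\Pi(QDT).
\]
Apply Lemma \ref{Libp} with $S=QDT$ and $F=e^{itW}$. As $S-itTS=DT$, we obtain
\[
\Psi(D)=\Tr(QDT)\,\phi-it\,\E[r_{S,T}\,e^{itW}].
\]
Split $S=\Pi S+S^\circ$. Parts (a) and (c) of Lemma \ref{Lr} give
\begin{equation}\label{closed}
\big|\Psi(D)-\Tr(DTQ)\,\phi-\Psi(\Lambda D)\big|\le\frac{Ct}N\|QDT\|_2 .
\end{equation}

Let $D,D'\in\cD$ have unit Hilbert--Schmidt norm. We use $Q=1+itTQ$, the orthogonality of $T$ to $\cD$, and \eqref{Dfacts}. They give $\|QDT\|_2\le\sqrt{2/N}$ and
\begin{align}
|\Tr(DTQ)|&=t\,|\Tr(DT\,TQ)|\le tb\sqrt{2/N},\label{PiTQ}\\
|\Tr(D'QDT)|&\le|\Tr(D'DT)|+t\,|\Tr(D'\,TQ\,DT)|\le2(1+t)/N.\notag
\end{align}
The second line shows that $\Lambda$ has norm at most $2t(1+t)/N\le1/2$. So \eqref{closed} bounds the norm of $\Psi$:
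\[
\|\Psi\|\le Ctb\,N^{-1/2}|\phi|+Ct\,N^{-3/2}.
\]
Now take for $D$ the identity operator $1$ in \eqref{closed}. We have $\phi'=i\Psi(1)$ and $\|QT\|_2=b$. Also $\|\Lambda1\|_2\le t^2b\sqrt{2/N}$, by \eqref{PiTQ} and duality. Since $t^2\le N$, we find
\[
|\phi'-\rho\phi|\le C_1\frac{t^3b^2}N|\phi|+C_1\frac{tb}N
\]
with $C_1$ absolute. Fix $0<\theta\le1/8$ with $C_1\theta^2\le1/2$. By $|\phi|\le|\Delta|+|\psi|$, \eqref{rho} and \eqref{psib},
\begin{equation}\label{ode}
|\Delta'-\rho\Delta|\le\frac12tb^2|\Delta|+C_2\frac{tb}N,\qquad 0\le t\le\theta\sqrt N .
\end{equation}

\medskip
\noindent{\bf Step 2: the Kolmogorov distance.}
Where $\Delta\ne0$, \eqref{rho} and \eqref{ode} give $|\Delta|'\le-\frac12tb^2|\Delta|+C_2tb/N$. So $|\Delta|$ decreases whenever it exceeds the nondecreasing function $2C_2/(Nb)$. As $\Delta(0)=0$, it follows that
\begin{equation}\label{Delta}
|\Delta(t)|\le\frac{2C_2}{Nb(t)},\qquad0\le t\le\theta\sqrt N .
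\end{equation}
On $[0,2]$ we have $|\rho|\le2$, so \eqref{ode} gives $|\Delta'|\le C/N$ there. Hence
\begin{equation}\label{Delta2}
|\Delta(t)|\le C|t|/N,\qquad |t|\le\theta\sqrt N.
\end{equation}
Esseen's smoothing inequality and \eqref{dens} now yield
\begin{equation}\label{Kol}
d_{\mathrm K}(q_T,g_T)\le C\int_0^{\theta\sqrt N}\frac{|\Delta(t)|}t\,dt+\frac C{\sqrt N}\le\frac C{\sqrt N}.
\end{equation}
By scaling, the bound $d_{\mathrm K}(q_T,g_T)\le C/\sqrt N$ holds for every reduced self-adjoint $T$.

\medskip
\noindent{\bf Step 3: low frequencies in total variation.}
Let $\chi$ be a smooth even function, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Choose $J$ with $\theta\sqrt N/4<2^J\le\theta\sqrt N/2$, and let $\vartheta$ have Fourier transform $\chi(t/2^J)$. Then
\begin{equation}\label{kernel}
\int\vartheta=1,\qquad\int|\vartheta|\le C,\qquad\int|x\vartheta(x)|\,dx\le CN^{-1/2}.
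\end{equation}
We use the Carlson--Beurling inequality: the inverse Fourier transform of $f$ has $L^1$ norm at most $C\|f\|_{L^2}^{1/2}\|f'\|_{L^2}^{1/2}$. Decompose
\[
\chi(t/2^J)\Delta(t)=\chi(t)\Delta(t)+\sum_{s=2,4,\dots,2^J}\big(\chi(t/s)-\chi(2t/s)\big)\Delta(t).
\]
By Step 2, the first term contributes $O(1/N)$.

In the term indexed by $s$, it suffices by symmetry to treat $t>0$, that is $s/2\le t\le2s$. On this interval $b(t)$ is within a factor $2$ of $b(s)$. Put $x_s=\im\rho(s)$. By \eqref{rho}, $|\rho(t)-ix_s|\le Csb(s)^2$. So \eqref{ode} and \eqref{Delta} give
\[
\big|(e^{-itx_s}\Delta)'\big|\le Csb(s)/N.
\]
Let $f$ be the positive half of the term, multiplied by $e^{-itx_s}$. This factor only translates the inverse transform. Since $sb(s)\ge1/\sqrt2$, differentiating the cutoff contributes at most $C/(Nsb(s))\le Csb(s)/N$. Thus
\[
\|f\|_{L^2}\le\frac{C\sqrt s}{Nb(s)},\qquad\|f'\|_{L^2}\le\frac{Cs^{3/2}b(s)}N,
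\]
and the term contributes $O(s/N)$. Summing over $s$,
\begin{equation}\label{low}
\|(\mu-\nu)*\vartheta\|_{L^1}\le CN^{-1/2}.
\end{equation}

\medskip
\noindent{\bf Step 4: small values of positive forms.}
Let $R\ge0$ be an operator with $\Tr R=1$. We claim that
\begin{align}
\PP(q_R\le N^{-1/2})&\le CN^{-1/2},\label{sb1}\\
\PP(q_R\le x)&\le Cx^2\qquad\text{if }\|R\|\le1/2\text{ and }x\ge N^{-1/4}.\label{sb2}
\end{align}
We have $q_R=1+q_{R^\circ}\ge0$, so \eqref{Kol} gives
\[
\PP(q_R\le x)\le\PP(0\le1+g_{R^\circ}\le x)+CN^{-1/2}.
\]
With \eqref{dens}, this proves \eqref{sb1}; the case $R^\circ=0$ is trivial.

For \eqref{sb2}, write $1+g_{R^\circ}=g_R-(g_{\Pi R}-1)$. The variable $g_{\Pi R}$ has mean $1$ and variance $\Tr(R\,\Pi R)\le3/N$. The eigenvalues $y_j$ of $R$ satisfy $\sum_{i<j}y_iy_j=(1-\Tr R^2)/2\ge1/4$. Hence
\[
\PP(g_R\le2x)\le e^2\,\E e^{-g_R/x}=e^2\prod_j(1+y_j/x)^{-1}\le4e^2x^2 .
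\]
By Chebyshev's inequality, $\PP(q_R\le x)\le4e^2x^2+3/(Nx^2)+CN^{-1/2}$. This proves \eqref{sb2}.

\medskip
\noindent{\bf Step 5: regularity of $\mu$.}
We construct random variables $\Theta$ and $\Xi$ such that, for all $f\in C^1(\R)$,
\begin{equation}\label{reg}
\E[\Theta f'(W)]=\E[\Xi f(W)],\qquad\E|\Theta-1|\le CN^{-1/2},\qquad\E|\Xi|\le C.
\end{equation}
There are two cases.
\begin{itemize}
\item[(A)] If $T$ has an eigenvalue $\lambda$ with $\lambda^2>1/2$, let $P$ be the corresponding rank one projection. Take $S=P/\lambda$ and $\ep=N^{-1/2}$.
\item[(B)] Otherwise, take $S=T$ and $\ep=N^{-1/4}$.
\end{itemize}
In both cases $R=TS$ is positive with trace $1$. By Step 4, $\PP(q_R\le\ep)\le CN^{-1/2}$. By Lemma \ref{Lr}(d), $\E|r_{S,T}|+\E|r_{S,R}|\le C/N$.

Let $u(y)=1/\max(y,\ep)$. The event $q_R=\ep$ is negligible, because $q_R$ is real analytic with mean $1$. Lemma \ref{Libp} with $F=u(q_R)f(W)$ gives the identity in \eqref{reg}, with
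\[
\Theta=u(q_R)(q_R-r_{S,T}),\qquad \Xi=(q_S-\Tr S)\,u(q_R)-u'(q_R)(q_{RS}-r_{S,R}).
\]
Then $\E|\Theta-1|\le\PP(q_R\le\ep)+C/(N\ep)\le CN^{-1/2}$. Also $\E|u'(q_R)r_{S,R}|\le C/(N\ep^2)\le C$. It remains to bound
\[
\Xi_0=(q_S-\Tr S)u(q_R)-u'(q_R)q_{RS}.
\]

In case (A), $\lambda\Xi_0=(q_R-1)u(q_R)-q_Ru'(q_R)$. This equals $1$ when $q_R>\ep$, and has modulus at most $1/\ep$ otherwise. So $\E|\Xi_0|\le C$ by \eqref{sb1}.

In case (B), $|q_{RS}|=|q_{T^3}|\le q_R$, so $|\Xi_0|\le(|W|+1)u(q_R)$. By \eqref{sb2}, $\PP(u(q_R)>y)\le Cy^{-2}$ for all $y>0$. Hence $u(q_R)$ is bounded in $L^{3/2}$. Since $W$ is bounded in $L^3$, H\"older's inequality gives $\E|\Xi_0|\le C$. This proves \eqref{reg}.

\medskip
\noindent{\bf Step 6: conclusion.}
Let $h$ be continuous with $|h|\le1$. Apply \eqref{reg} to $f(x)=\int_0^yh(x+s)\,ds$, for which $|f|\le|y|$ and $|f'|\le2$. We get
\[
|\E h(W+y)-\E h(W)|\le C|y|+CN^{-1/2}.
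\]
The same bound holds for $g_T$, whose density is unimodal and bounded. By \eqref{kernel}, the signed measures $\mu-\mu*\vartheta$ and $\nu-\nu*\vartheta$ have total variation $O(N^{-1/2})$. Together with \eqref{low}, this proves $\dtv(q_T,g_T)\le CN^{-1/2}$. This bound extends \eqref{Delta2} to all real $t$, which is the second inequality of the theorem.

\medskip
\noindent{\bf Optimality.}
For $T=a\otimes a$ with $a=E_{11}-I/N$, we have $q_T=N|U_{11}|^2-1\ge-1$. On the other hand, $g_T=(1-1/N)^2|G_{11}|^2+\zeta$, where
\[
\zeta=-\frac{N-1}{N^2}\sum_{j\ge2}\big(|G_{1j}|^2+|G_{j1}|^2\big)+\frac1{N^2}\sum_{i,j\ge2}|G_{ij}|^2 .
\]
By the classical central limit theorem, $\sqrt N(\zeta+1)\to\sqrt2\,Z$ in law. So, for large $N$,
\[
\PP(g_T<-1)\ge\PP(|G_{11}|^2\le N^{-1/2})\,\PP(\zeta+1<-N^{-1/2})\ge cN^{-1/2}.
\]
This completes the proof.\qed

\subsection{Proof of Theorem \ref{Tiff}}
Let $\omega(x)=-\log(1-ix)-ix+x^2/2$. Since $\omega'(x)=-ix^2/(1-ix)$, we have $|\omega(x)|\le|x|^3/3$. For traceless self-adjoint $T$,
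\begin{equation}\label{cfG}
\E e^{ig_T}=\exp\big(-\tfrac12\|T\|_2^2+\Tr\omega(T)\big).
\end{equation}
So Corollary \ref{Crep} gives, for bounded measurable $f$,
\begin{equation}\label{cfX}
\E\big[f(Y_N)e^{i\re\sum z_{k\ell}X_{k\ell}}\big]=\E\big[f(Y_N)\exp\big(-\tfrac12\|T_z\|_2^2+\Tr\omega(T_z)\big)\big]+O(N^{-1/2}).
\end{equation}
Moreover,
\[
\|T_z\|_2^2=\tfrac12\re\sum z_{k\ell}z_{k'\ell'}\Tr(a_ka_{k'})\Tr(m_\ell m_{\ell'})+\tfrac12\sum z_{k\ell}\overline{z_{k'\ell'}}\Tr(a_ka_{k'}^*)\Tr(m_\ell m_{\ell'}^*).
\]
Let $v_z$ be the variance of $\re\sum z_{k\ell}\cG_{k\ell}$. By polarization, (i) holds if and only if $\|T_z\|_2^2\to v_z$ in probability for every $z$. Each $m_\ell\otimes a_k$ has norm $\|a_k\|\|m_\ell\|$ and is of the form $T_z+iT_{z'}$. So (ii) holds if and only if $\|T_z\|\to0$ in probability for every $z$.

\medskip
\noindent{\bf Sufficiency.} We have $|\Tr\omega(T_z)|\le\|T_z\|\|T_z\|_2^2$. Under (i) and (ii), the right side of \eqref{cfX} is therefore $e^{-v_z/2}\,\E f(Y_N)+o(1)$. This gives both the convergence and the independence.

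\medskip
\noindent{\bf Necessity.} Suppose $X\to\cG$ and fix $z$. By Corollary \ref{Crep}, $g_{T_z}\to\sqrt{v_z}\,Z$ in law. By \eqref{dens},
\[
\PP(|g_{T_z}|\le x)\le\PP(\|T_z\|_2\le y)+8x/y\qquad(x,y>0),
\]
so $\|T_z\|_2$ is tight. List the eigenvalues $\lambda_j$ of $T_z$ by decreasing modulus, followed by zeros. From any subsequence we can extract one along which $(\|T_z\|_2^2,\lambda_1,\lambda_2,\dots)$ converges in law, in the product topology, to some $(v,y_1,y_2,\dots)$. By Skorokhod's theorem we may assume that the convergence is almost sure.

Since $|\lambda_j|\le\|T_z\|_2/\sqrt j$, dominated convergence gives $\sum\omega(t\lambda_j)\to\sum\omega(ty_j)$ for all $t$. By \eqref{cfG}, $\sqrt{v_z}\,Z$ has the law of
\[
\zeta=\Big(v-\sum_jy_j^2\Big)^{1/2}Z+\sum_jy_j(\xi_j-1),
\]
where $(Z,\xi)$ is independent of $(v,y)$. If $\PP(y_1\ne0)>0$, there is a real $s$ with $\PP(sy_1\ge1)>0$. Jensen's inequality, conditionally on $(v,y,\xi_1)$, then gives $\E e^{s\zeta}\ge\E e^{sy_1(\xi_1-1)}=\infty$. This is impossible for a Gaussian variable.

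Thus all $y_j$ vanish, and $\E e^{-vt^2/2}=e^{-v_zt^2/2}$ for all $t$. By uniqueness of Laplace transforms, $v=v_z$ almost surely. As the subsequence was arbitrary, $\|T_z\|\to0$ and $\|T_z\|_2^2\to v_z$ in probability.\qed

\subsection{Proof of Theorem \ref{Tall}}
(a) Let $H=\sum_k(a_k^*a_k+a_ka_k^*)$. Choose $V$ measurably so that $VHV^*$ is diagonal with nonincreasing entries. Let $P_n$ be the projection on the first $n$ coordinates. On the event $\Tr H\le y^2$, the entries of $VHV^*$ beyond the $n$th are at most $y^2/n$. So each $a=Va_kV^*$ satisfies
\[
\|a\|\le y,\qquad\|a-P_naP_n\|\le2y/\sqrt n\quad\text{for all }n .
\]
These conditions define a compact set of compact operators. The same construction applies to the $m_\ell$, and Prokhorov's theorem gives (a).

(b) Conjugation by $V$ and $V'$ does not change the spectrum of $T_z$. To find the limit of the right side of \eqref{cfX}, we may thus assume $V=V'=I$. By Skorokhod's theorem, we may also assume almost sure convergence in Hypothesis \ref{H2}.

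Then $T_z$ converges in operator norm to the self-adjoint part $\mathsf T_z$ of $\sum z_{k\ell}\mathsf m_\ell\otimes\mathsf a_k$, and $\|T_z\|_2^2$ has a finite limit $v_z$. The ordered positive and negative eigenvalues converge one by one, and the $j$th of each sign is $O(j^{-1/2})$. Hence $\Tr\omega(T_z)\to\Tr\omega(\mathsf T_z)$. For bounded continuous $f$, the limit of \eqref{cfX} is
\[
\E\Big[f(Y)\,e^{-\frac12(v_z-\|\mathsf T_z\|_2^2)}\,e^{-\frac12\|\mathsf T_z\|_2^2+\Tr\omega(\mathsf T_z)}\Big].
\]
The quadratic form $z\mapsto v_z-\|\mathsf T_z\|_2^2$ is nonnegative by Fatou's lemma. It defines a conditionally Gaussian vector $\cG$ with the stated covariances. The last factor is the conditional characteristic function of $\mathcal C$, as one sees by computing that of its $n$th approximation and letting $n\to\infty$.\qed

\subsection{Proof of Theorem \ref{Trate}}
Write $W=q_T$, $\kappa=\kappa(T)$, $\delta=\delta(T)$ and $\ep=(\Tr T^4)^{1/2}$. By \eqref{deltafacts}, $N^{-2}\le\delta\le\ep^2\le\kappa$. The $n$th cumulant of $g_T$ is $(n-1)!\Tr T^n$. So Lemma \ref{Lmom} gives
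\begin{equation}\label{moms}
v:=\E W^2=1+O(\kappa),\qquad\E W^3=O(\kappa),\qquad\E W^4=3+O(\kappa).
\end{equation}

\medskip
\noindent{\bf Upper bound.}
Let $\Gamma=\Gamma(W,W)=q_{T^2}-\re r_{T,T}$. By Lemma \ref{Lr}, $\|\Gamma-1\|_{L^4}\le C\ep$. Since $\cL W=-W$, every smooth $f$ satisfies
\begin{equation}\label{chain}
\E[Wf(W)]=\E[\Gamma f'(W)],\qquad\cL(f(W))=\Gamma f''(W)-Wf'(W).
\end{equation}
In particular $\E\Gamma=v$ and $2\Gamma=(\cL+2)W^2$.

Thus $\Gamma$ is a combination of coefficients of the representation $U^{\otimes2}\otimes\overline U^{\otimes2}$. Its irreducible components have the highest weights $0$, $(1,0,\dots,0,-1)$, and the four weights with positive part $(2)$ or $(1,1)$ and negative part $(-2)$ or $(-1,-1)$. On the coefficients of the representation with highest weight $(n_i)$, the operator $-2N\cL$ acts by the Casimir eigenvalue $\sum_in_i(n_i+N+1-2i)$. So the eigenvalues of $-\cL$ that occur are $0$, $1$, $2$ and $2\pm2/N$. We obtain an orthogonal decomposition
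\[
\Gamma=v+F_1+F_2,\qquad\|F_j\|_{L^2}\le C\ep,\qquad(\cL+1)F_1=0,\qquad\|(\cL+2)F_2\|_{L^2}\le C\ep/N,
\]
with $\E[F_2W]=0$. By \eqref{chain},
\[
\E[F_1W]=\tfrac12\E W^3,\qquad\E[(F_1+F_2)W^2]=\tfrac13\E W^4-v^2 .
\]
Also $\E[F_1W^2]=\E[F_1(\cL+2)W^2]=2\E F_1^2$. Let $\mathrm H_0=1$, $\mathrm H_1=x$ and $\mathrm H_2=x^2-1$. With \eqref{moms}, we have shown that
\begin{equation}\label{herm}
|\E[F_j\mathrm H_n(W)]|\le C\kappa\qquad(j=1,2,\ \ 0\le n\le j).
\end{equation}

Put $\mathsf Df=xf-f'$. For bounded smooth $h$, Stein's equation $\mathsf Df=h-\E h(Z)$ has a smooth solution with $\|f\|_\infty,\|f'\|_\infty\le4\|h\|_\infty$; see \cite[Section 2]{NP}. Take $|h|\le1$ and set $u_0=f'$. By \eqref{chain},
\[
\E h(W)-\E h(Z)=\E[(\Gamma-1)u_0(W)].
\]
It is therefore enough to prove $|\E[F_ju_0(W)]|\le C\kappa$ for $j=1,2$.

Solve successively $\mathsf Du_{n+1}=u_n-c_n$ for $n=0,1,2$, where $c_n=\E u_n(Z)$. The functions $u_1,u_2,u_3$ and their first derivatives are bounded by $C$. Let $\Phi_j$ be the primitive of $u_{j+1}$ that vanishes at $0$, and put $f_j=\mathsf D^j\Phi_j$. From $(\mathsf D\Phi)'=\mathsf D\Phi'+\Phi$ and $\mathsf D^n1=\mathrm H_n$, we get
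\[
xf_j'-f_j''-jf_j=\mathsf D^{j+1}u_{j+1}=u_0-\sum_{n\le j}c_n\mathrm H_n .
\]
Explicitly,
\begin{align*}
f_1&=x\Phi_1-u_2,& f_1''&=u_2+u_1',\\
f_2&=(x^2-1)\Phi_2-xu_3-u_2+c_2,& f_2''&=2\Phi_2+2u_2+u_1'-3c_2 .
\end{align*}
So $|f_j|\le C(1+|x|)^3$ and $|f_j''|\le C(1+|x|)$. By \eqref{chain} and the symmetry of $\cL$,
\[
\E\Big[F_j\Big(u_0-\sum_{n\le j}c_n\mathrm H_n\Big)(W)\Big]=-\E\big[f_j(W)\,(\cL+j)F_j\big]+\E\big[F_j(\Gamma-1)f_j''(W)\big].
\]
Since $\|W\|_{L^6}\le C$, H\"older's inequality bounds the right side by $C\ep/N+C\ep^2\le C\kappa$. With \eqref{herm}, this proves the upper bound.

\medskip
\noindent{\bf Lower bound.}
Let $n_0$ be the largest even integer not exceeding $\sqrt N$. Taylor's formula and Lemma \ref{Lmom} give
\[
|\E e^{iW/2}-\E e^{ig_T/2}|\le\sum_{n<n_0}2^{-n}n^4\delta+4\cdot2^{-n_0}\le C\delta .
\]
By \eqref{cfG}, $\E e^{ig_T/2}=e^{-1/8+\zeta}$, where $\zeta=\Tr\omega(T/2)$ has modulus at most $1/24$. For $|x|\le1/2$ we have $\re\omega(x)\ge x^4/8$ and $\im\omega(x)=-x^3/3+O(x^4)$. Hence $|\zeta|\ge c\kappa$, and
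\[
2\dtv(W,Z)\ge|\E e^{iW/2}-e^{-1/8}|\ge c\kappa-C\delta .
\]
This completes the proof.\qed

\subsection{Proofs of Theorem \ref{Tdim} and Corollary \ref{Ccorner}}
We use the following inequality of Ledoux, Nourdin and Peccati \cite[Section 3]{LNP}. Suppose that a centered random vector $W$ in $\R^d$ satisfies $\E[W_if(W)]=\sum_j\E[s_{ij}(W)\partial_jf(W)]$ for all $i$ and all smooth test functions $f$. Then
\[
\mathcal W_2(W,Z_d)^2\le\sum_{i,j}\E(s_{ij}(W)-\delta_{ij})^2.
\]
For $W_i=q_{T_i}$ we have $\cL W_i=-W_i$, so we can take $s_{ij}(W)=\E[\Gamma(W_i,W_j)\mid W]$. By Lemmas \ref{Lr} and \ref{Libp},
\[
\E\big(\Gamma(W_i,W_j)-\delta_{ij}\big)^2\le C\|T_iT_j\|_2^2+CN^{-2}.
\]
Now $\sum_{i,j}\|T_iT_j\|_2^2=\|\sum T_i^2\|_2^2$, and $d=\Tr\sum T_i^2\le N\|\sum T_i^2\|_2$. This proves Theorem \ref{Tdim}.

For the corollary, let $P$ be the projection on the first $k$ coordinates. Let $m_1,\dots,m_{k^2-1}$ be an orthonormal basis of the traceless Hermitian matrices supported in the corner, so that $\sum_{i\ge1}m_i^2=(k-1/k)P$. Let $m_0$ be $P-(k/N)I$ divided by its Hilbert--Schmidt norm, and put $T_i=m_i\otimes a$. Then $\|\sum_{i\ge0}T_i^2\|_2\le2k^{3/2}(\Tr a^4)^{1/2}$.

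In the basis $(P/\sqrt k,m_1,m_2,\dots)$, the coordinates of $B$ are $\sqrt{1-k/N}\,q_{T_0},q_{T_1},q_{T_2},\dots$. Removing the factor $\sqrt{1-k/N}$ costs $O(k/N)$ in $\mathcal W_2$. As $\Tr a^4\ge1/N$, the upper bound follows.

For the lower bound, let $N\ge16$ and $n\in\{3,4\}$. Let $\gamma$ be an $n$-cycle, let $\#$ count cycles, and let $\Tr_\sigma(a)$ be the product of $\Tr a^p$ over the cycle lengths $p$ of $\sigma$. The Weingarten formula gives
\[
\E\Tr B^n=\sum_{\sigma,\pi\in\mathfrak S_n}w_n(\sigma^{-1}\pi)\Tr_\sigma(a)\,k^{\#(\pi^{-1}\gamma)} .
\]
On the identity, the transpositions and the $3$-cycles, $w_3$ equals $N^2-2$, $-N$ and $2$ respectively, times $N^2/((N^2-1)(N^2-4))$. Therefore
\[
\E\Tr B^3=\frac{N^2\big((k^3+k)N^2-6k^2N+4k\big)}{(N^2-1)(N^2-4)}\Tr a^3,\qquad\text{so}\quad|\E\Tr B^3|\ge\tfrac12k^3|\Tr a^3| .
\]
For $n=4$, the terms with $\pi\ne\gamma$ are $O(k^3)$. By \eqref{Wg}, those with $\pi=\gamma$ sum to $k^4(\Tr a^4+O(1/N))$. So $\E\Tr B^4\le Ck^3$ when $k\Tr a^4\le1$. For the GUE, $\E\Tr H^3=0$ and $\E\Tr H^4\le3k^3$. Under any coupling of $B$ and $H$,
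\[
|\E\Tr B^3|=\big|\E\Tr\big((B-H)(B^2+BH+H^2)\big)\big|\le Ck^{3/2}\big(\E\|B-H\|_2^2\big)^{1/2},
\]
which gives the lower bound.\qed

\subsection{Proof of Proposition \ref{Porth}}
Define $q_T$ and $g_T$ with a Haar orthogonal matrix and a real Ginibre matrix, for $T$ reduced and symmetric on $M_N(\R)$. Then $g_T$ has the law of $\sum\lambda_j\xi_j'$, where the $\xi_j'$ are independent copies of $Z^2$.

In the orthogonal Weingarten formula for $\E q_T^n$, the $2n$ row indices are matched by a pairing $\sigma$ and the $2n$ column indices by a pairing $\pi$. The coefficient is $\mathbf 1_{\sigma=\pi}+O(1/N)$ for fixed $n$ \cite{CS}. The terms with $\sigma=\pi$ are those of Wick's formula. Matching two indices of one copy of $T$ again produces a partial trace. So Lemma \ref{Ltensor} gives $\E q_T^n-\E g_T^n=O(1/N)$ for fixed $n$, uniformly over $\|T\|_2=1$.

Take any sequence of such $T$ with $N\to\infty$. Along a subsequence, the eigenvalues ordered by decreasing modulus converge to some $(y_j)$. The cumulants of $g_T$ then converge to those of
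\[
\Big(2-2\sum y_j^2\Big)^{1/2}Z+\sum y_j(\xi_j'-1).
\]
This law has no atom and has a finite exponential moment. So both $g_T$ and $q_T$ converge to it. Since the sequence was arbitrary, for each $y>0$,
\[
\sup_Td_{\mathrm K}(q_T,g_T)\to0,\qquad\sup_{\|T\|_2\le y}|\E e^{iq_T}-\E e^{ig_T}|\to0 .
\]
The same compactness argument shows that $\PP(|g_T|\le x\|T\|_2)\to0$ as $x\to0$, uniformly in $T\ne0$.

These three facts replace Corollary \ref{Crep} and \eqref{dens} in the proof of Theorem \ref{Tiff}. That proof then applies to $T_z=\sum z_{k\ell}T_{k\ell}$ with $z$ real, with $\xi_j'$ in place of $\xi_j$, and with $\E e^{ig_T}=\exp(-\|T\|_2^2+\frac12\Tr\omega(2T))$ in place of \eqref{cfG}.\qed

\section*{Appendix: a tensor inequality}
\setcounter{theo}{0}
\renewcommand{\thetheo}{A.\arabic{theo}}

The following standard form of the Cauchy--Schwarz inequality extends the trace inequality in the appendix of \cite{BCR}.

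\begin{lem}\label{Ltensor}
Consider a finite multigraph without loops. Attach to each vertex a tensor with one index for each incident edge. Then the sum, over all values of the indices, of the product of the tensor entries has modulus at most the product of the Euclidean norms of the tensors.
\end{lem}

\begin{proof}
Merge two vertices by summing over all the edges that join them. After grouping indices, this operation is a product of two rectangular matrices. So the norm of the new tensor is at most the product of the two norms. The new graph still has no loop. Repeat until a single vertex remains; its tensor is the sum to be estimated.
\end{proof}

\end{document}
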